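# Sharp Synchronization Rates for Finite-State Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer of a finite-state ε-machine is known to learn its state, and to approach optimal prediction, at least exponentially fast on average. We determine the true speed, up to constant factors, for every finite-state ε-machine, exact or not. Unless they vanish after finitely many steps, the state uncertainty, the error in guessing the state, and the excess uncertainty in the next symbol each have order $L^{\kappa}\gamma^L$. The rate $\gamma$ is the same for all three. It is a minimax of spectral radii and can be computed to any precision in polynomial time. The powers $\kappa$ are explicit multiples of $1/2$, and every value from $-1/2$ upward occurs. We also characterize when $\gamma$ equals the sync rate constant of Travers and Crutchfield.

## I. Introduction

How quickly does the output of a finite-state source reveal its hidden state? Travers and Crutchfield [1] answered this for exact ε-machines by showing that the probability of not knowing the state after $L$ symbols decays exponentially, with a computable rate $\alpha^*$. They deduced that the average state uncertainty $\mathcal U(L)$ and the prediction gap $h_\mu(L)-h_\mu$ are $O(\alpha^L)$ for every $\alpha>\alpha^*$.

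These are only upper bounds. They treat an observer who is nearly sure of the state like one who knows nothing. Here we prove matching upper and lower bounds,

$$\mathcal U(L)\asymp L^{\kappa_U}\gamma^L,\qquad h_\mu(L)-h_\mu\asymp L^{\kappa_h}\gamma^L,$$

with formulas for $\gamma$, $\kappa_U$, and $\kappa_h$. No exactness, aperiodicity, or genericity is assumed.

## II. Background

This section fixes the definitions, introduces three examples, and reviews earlier work. Logarithms are natural.

### A. ε-Machines

**Definition 1.** A *finite-state ε-machine* has states $1,\dots,N$ and a finite alphabet. In state $i$ it emits symbol $x$ with probability $p(x|i)$ and moves to a state $\delta(i,x)$, which is defined when $p(x|i)>0$. Extend $p$ and $\delta$ to words. We require that the transition graph be strongly connected, and that for all $i\ne j$ some word $w$ have $p(w|i)\neq p(w|j)$.

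Let $\mathcal L(i)=\{w:p(w|i)>0\}$. The initial state $S_0$ has the stationary distribution $\pi$, which is positive. State $S_t$ emits the symbol $X_t$, and $X^L=X_0\cdots X_{L-1}$.

### B. Synchronization and Prediction

After seeing a word $w$ of length $L$, the observer has the belief $\phi(w)_i=\Pr(S_L=i\mid X^L=w)$.

**Definition 2.** The *state error*, *state uncertainty*, and *entropy rate approximation* are

$$Q(L)=\sum_{|w|=L}\Pr(w)\big(1-\max_i\phi(w)_i\big),\qquad \mathcal U(L)=H[S_L|X^L],\qquad h_\mu(L)=H[X_{L-1}|X^{L-1}].$$

All three are nonincreasing, by stationarity. The limit of $h_\mu(L)$ is the entropy rate $h_\mu=H[X_0|S_0]$ [2].

Let $\mathrm{NSYN}_L$ be the set of length-$L$ words for which $\phi(w)$ is not a point mass. The *sync rate constant* is $\alpha^*=\lim_L\Pr(\mathrm{NSYN}_L)^{1/L}$. A machine is *exact* if some $\phi(w)$ is a point mass. Exact machines have $\alpha^*<1$ [1], and nonexact machines have $\alpha^*=1$.

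### C. Examples

Each of these machines has two states, with parameters $p,q\in(0,1)$. The first two appear in Ref. [1].

1. *Even Process.* State 1 emits 0 and stays with probability $p$. Otherwise it emits 1 and moves to state 2, which emits 1 and returns.
2. *Alternating Biased Coins (ABC).* The states alternate, emitting 1 with probabilities $p\ne q$, respectively, and otherwise emitting 0.
3. *Waiting Process.* Symbol 0 fixes both states and has probability $p$ in state 1 and $q<p$ in state 2. Symbols 1 and 2 have positive probability in both states and lead to states 1 and 2, respectively.

### D. Earlier Results

Reference [1] expresses $\alpha^*$ as the spectral radius of a matrix that may be exponentially large. Its sequel [2] proves exponential upper bounds for nonexact machines. It also defines decay constants for synchronization and prediction, and shows that prediction converges at least as fast as synchronization.

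The closest later work is by Berlinkov [3], whose graph of state pairs we use. He computes $\alpha^*$ in polynomial time. He also computes the decay rate of $1-\max_i\phi_i$ along typical output sequences. That rate is zero for exact machines and does not determine the averages in Definition 2.

Travers [4] extends the exponential upper bound for $h_\mu(L)-h_\mu$ to path-mergeable hidden Markov models. Wieczyński [5] bounds $Q(L)$ exponentially, uniformly over classes of ε-machines. Crutchfield, Ellison, and Riechers [6] give spectral expansions of $\mathcal U(L)$ and $h_\mu(L)$, which are finite when the observer has finitely many possible beliefs. To our knowledge, even the exponential rate of these quantities was not known for general ε-machines.

Several of our tools are classical. Exponential tilting of a likelihood ratio goes back to Chernoff [7], and for Markov processes to Koopmans [8]. The correction $L^{-1/2}$ for independent observations is due to Bahadur and Rao [9]. In that setting, Kanaya and Han [10] show that posterior entropy and error probability have the same exponent. Passage through several communicating classes is known to affect large deviations [11, 12] and local limit laws [13]. Our local estimates use Nagaev's spectral method [14].

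## III. Sharp Synchronization Results

We write $f\lesssim g$ if $f\le Kg$ for a constant $K$ depending only on the machine, and $f\asymp g$ if the reverse also holds. Within proofs, $L$ is sufficiently large and $c,c_1,c_2$ are positive constants.

### A. The Pair Graph

**Definition 3.** The *pair graph* has a vertex $(i,j)$ for each $i\neq j$. It has an edge $e$, labeled $x$, from $(i,j)$ to $(\delta(i,x),\delta(j,x))$ whenever these two successors are defined and distinct. Put

$$a(e)=p(x|i),\qquad b(e)=p(x|j),\qquad Z(e)=\ln\frac{a(e)}{b(e)}.$$

Along a path $\omega$, the weights $a$ and $b$ multiply and $Z$ adds.

We need the following notation.

- $\zeta=\ln(1/p_{\min})$, where $p_{\min}$ is the least positive transition probability. Thus $|Z(e)|\le\zeta$.
- $\chi(i,j)=1$ if $\mathcal L(j)\not\subseteq\mathcal L(i)$, and $\chi(i,j)=0$ otherwise. Prefixing a symbol to a witnessing word shows that $\chi$ cannot increase along an edge.
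- A *component* is a strongly connected component containing an edge. We write $C\preceq C'$ if $C'$ is reachable from $C$, including the case $C=C'$.
- A *chain* $\Gamma$ is a nonempty set of components totally ordered by $\preceq$. We write $\chi(\Gamma)$ for the value of $\chi$ on its last component.

For a component $C$, define a matrix indexed by its vertices:

$$B_C(s)_{uu'}=\sum_{e:\,u\to u'}a(e)^{1-s}b(e)^s.$$

Let $\rho_C(s)$ be its spectral radius and $\Lambda_C=\ln\rho_C$. This function is analytic and convex (Lemma 4). For a chain, set

$$\Lambda_\Gamma(s)=\max_{C\in\Gamma}\Lambda_C(s),\qquad \lambda(\Gamma)=\min_{0\le s\le1}\Lambda_\Gamma(s).$$

Let $s^*$ be the midpoint of the interval of minimizers. A component $C\in\Gamma$ is *active* if $\Lambda_C(s^*)=\lambda(\Gamma)$. An active component is *neutral* if $\Lambda_C'(s^*)=0$, and *drifting* otherwise. Let $m_0$ and $m_1$ count the neutral and drifting components.

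**Definition 4.** A chain has one of three types, with an associated number $\theta$.

- It is *flat*, with $\theta=0$, if the minimizer is not unique.
- It is *cornered*, with $\theta=1$, if $\Lambda_\Gamma$ has a positive directional derivative at $s^*$ in each direction pointing into $[0,1]$.
- Otherwise it is *tangent*, with $\theta=1/2$.

For $k\in\{0,1\}$, its *power* is

$$\kappa_k(\Gamma)=m_0-1+\theta\,(m_1-1+\beta),\qquad
\beta=\begin{cases}1,&s^*=0,\\ 0,&0<s^*<1,\\ 1+k,&s^*=1.\end{cases}\tag{1}$$

### B. Sharp Synchronization Theorem

**Theorem 1.** Consider any finite-state ε-machine. If its pair graph has no cycle, then $Q(L)$, $\mathcal U(L)$, and $h_\mu(L)-h_\mu$ vanish for $L>N^2$. Otherwise, let

$$\gamma=\max_\Gamma\ \min_{0\le s\le1}\ \max_{C\in\Gamma}\rho_C(s).\tag{2}$$

Then, for all $L\ge1$,

$$Q(L)\asymp L^{\kappa_Q}\gamma^L,\qquad h_\mu(L)-h_\mu\asymp L^{\kappa_h}\gamma^L,\qquad \mathcal U(L)\asymp L^{\kappa_U}\gamma^L.$$

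Here $\kappa_Q$, $\kappa_h$, and $\kappa_U$ are the respective maxima of $\kappa_0(\Gamma)$, $\kappa_{\chi(\Gamma)}(\Gamma)$, and $\kappa_1(\Gamma)$ over the chains with $\lambda(\Gamma)=\ln\gamma$.

The proof occupies the next two subsections. We first replace each quantity by a sum over paths in the pair graph. We then split this sum by chains and estimate each part.

### C. Reduction to Paths

For $k\in\{0,1\}$, define

$$g_k(z)=\begin{cases}1,&z\le0,\\(1+z)^ke^{-z},&z\ge0,\end{cases}\qquad f_k(a,b)=a\,g_k\!\left(\ln\frac ab\right),$$

with $f_k(a,b)=0$ when $ab=0$. Thus $f_0(a,b)=\min(a,b)$, and $f_1(a,b)=b(1+\ln(a/b))$ for $a\ge b>0$. Each $f_k$ is homogeneous of degree one and nondecreasing in each argument. Also, $g_0\le g_1\le1$, and $\ln g_k$ is 1-Lipschitz.

**Lemma 1.** Fix distinct distributions $P_1,\dots,P_N$ on a finite set. Let $k(i,j)$ be 1 if $\operatorname{supp}P_j\not\subseteq\operatorname{supp}P_i$, and 0 otherwise. For a probability vector $\phi$, put $P_\phi=\sum_j\phi_jP_j$. Then, uniformly in $\phi$,

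$$I(\phi):=\sum_j\phi_jD(P_j\|P_\phi)\asymp\sum_{i\ne j}f_{k(i,j)}(\phi_i,\phi_j),$$

where $D$ is relative entropy and the constants depend only on the $P_j$.

*Proof.* For the upper bound, choose $i$ maximizing $\phi_i$, so that $\phi_i\ge1/N$. Since $P_\phi\ge\phi_jP_j$, we have $D(P_j\|P_\phi)\le\ln(1/\phi_j)$. The term $j=i$ is therefore at most $1-\phi_i=\sum_{j\ne i}\phi_j$. For $j\ne i$ with $\phi_j>0$, use

$$D(P_j\|P_\phi)\le\begin{cases}\ln N+\ln(\phi_i/\phi_j),&k(i,j)=1,\\ \ln N+D(P_j\|P_i),&k(i,j)=0.\end{cases}$$

The last expression is a finite constant, so the upper bound follows.

For the lower bound, take any $i\ne j$ with $\phi_i\ge\phi_j>0$. Let $P'=(\phi_iP_i+\phi_jP_j)/(\phi_i+\phi_j)$. This mixture minimizes $\phi_iD(P_i\|\cdot)+\phi_jD(P_j\|\cdot)$, so $I(\phi)\ge\phi_jD(P_j\|P')$. Pinsker's inequality gives

$$D(P_j\|P')\ge\tfrac18\|P_i-P_j\|_1^2>0.$$

If $k(i,j)=1$, choose $w$ with $P_j(w)>0=P_i(w)$. Then $P'(w)\le\phi_j/\phi_i$, and hence

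$$D(P_j\|P')\ge P_j(w)\ln(\phi_i/\phi_j)-H[P_j].$$

Together these show that $I(\phi)\gtrsim f_{k(i,j)}(\phi_i,\phi_j)$. The reversed pair contributes $\phi_j$, which is no larger. ∎

For a function $k$ from vertices to $\{0,1\}$, let

$$F_k(L)=\sum_{|\omega|=L}a(\omega)\,g_{k(\operatorname{end}\omega)}(Z(\omega)),$$

where the sum is over all length-$L$ paths in the pair graph.

**Lemma 2.** There is an integer $L_0\geq 1$ such that, for all $L\geq 0$,

$$Q(L)\asymp F_0(L),\qquad \mathcal U(L)\asymp F_1(L),\qquad \sum_{l=1}^{L_0}\big(h_\mu(L+l)-h_\mu\big)\asymp F_\chi(L).$$

*Proof.* We first show that each left side is comparable to

$$\sum_{|w|=L}\Pr(w)\sum_{i\ne j}f_{k(i,j)}\big(\phi(w)_i,\phi(w)_j\big),\tag{3}$$

with $k=0$, $1$, and $\chi$, respectively.

For $Q$, both $1-\max_i\phi_i$ and $\sum_{i\ne j}\min(\phi_i,\phi_j)$ are comparable to the second largest entry of $\phi$. For $\mathcal U$, apply Lemma 1 to distinct point masses, for which $I(\phi)=H[\phi]$.

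For prediction, let $P_i$ be the law of the next $L_0$ symbols from state $i$. For large $L_0$ these laws are distinct, and $\operatorname{supp}P_j\not\subseteq\operatorname{supp}P_i$ exactly when $\chi(i,j)=1$. With $Y=X_L\cdots X_{L+L_0-1}$,

$$\sum_{|w|=L}\Pr(w)I(\phi(w))=H[Y|X^L]-H[Y|S_L]=\sum_{l=1}^{L_0}\big(h_\mu(L+l)-h_\mu\big).$$

Here $H[Y|S_L]=L_0h_\mu$, because a state and a symbol determine the next state. Lemma 1 again gives (3).

Now $\Pr(w)\phi(w)_i$ is the sum of $\pi_{i'}p(w|i')$ over the states $i'$ with $\delta(i',w)=i$. It is thus comparable to the largest such $p(w|i')$. By homogeneity and monotonicity, for $k\in\{0,1\}$,

$$\Pr(w)f_k\big(\phi(w)_i,\phi(w)_j\big)\asymp\sum_{\substack{i':\,\delta(i',w)=i\\ j':\,\delta(j',w)=j}}f_k\big(p(w|i'),p(w|j')\big).$$

Two state trajectories reading the same word never separate after meeting. So, for $i\ne j$, the terms on the right correspond exactly to the pair graph paths labeled $w$ that end at $(i,j)$. Sum over $w$, $i$, and $j$. ∎

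For a chain $\Gamma$ and $k\in\{0,1\}$, let

$$G_{\Gamma,k}(L)=\sum_{(\omega_C)}\ \Big(\prod_{C\in\Gamma}a(\omega_C)\Big)\ g_k\Big(\sum_{C\in\Gamma}Z(\omega_C)\Big).$$

The sum is over all choices of one path $\omega_C$ inside each $C\in\Gamma$, with total length $L$. Paths of length zero are allowed.

**Lemma 3.** Let $k$ be $0$, $1$, or $\chi$, and let $k(\Gamma)$ be its value on the last component of $\Gamma$. Then

$$\max_\Gamma G_{\Gamma,k(\Gamma)}(L)\ \lesssim\ F_k(L)\ \lesssim\ \sum_\Gamma\sum_{l=0}^{N^2}G_{\Gamma,k(\Gamma)}(L-l).$$

*Proof.* Inserting or deleting boundedly many edges changes $\ln a$ and $Z$ by bounded amounts. It therefore changes $a\,g_0(Z)$ and $a\,g_1(Z)$ by bounded factors.

A long path visits a chain $\Gamma$ of components and meets each in a single subpath. At most $N^2$ of its edges lie outside these subpaths. Deleting those edges is a boundedly many-to-one map. Since $k(\operatorname{end}\omega)\le k(\Gamma)$, the upper bound follows.

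Conversely, fix a shortest connecting path from each vertex of a component of $\Gamma$ to each vertex of the next. Use these to join a tuple $(\omega_C)$ into one path. Given the connectors used, the tuple can be recovered from the times at which the joined path leaves the components of $\Gamma$. So joining is boundedly many-to-one. Finally, delete boundedly many initial edges to restore the length $L$. The result ends in the last component of $\Gamma$, which proves the lower bound. ∎

### D. Contribution of a Chain

The next lemma collects the random walk estimates we need. Appendix B proves it.

**Lemma 4.** Each $\Lambda_C$ is analytic and convex, with $|\Lambda_C'|\le\zeta$. Either it is affine or $\Lambda_C''>0$ everywhere.

Fix $s\in[0,1]$ and put $\mu_C=-\Lambda_C'(s)$. Each component carries a stationary Markov walk whose length-$n$ paths satisfy

$$a(\omega)e^{-sZ(\omega)}\asymp e^{n\Lambda_C(s)}\,\mathbb P(\omega).\tag{4}$$

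Run independent walks in any set of components, for $n_C$ steps in $C$. Let $Z$ be the sum of $Z(e)$ over all their steps, and put

$$\bar Z=\sum_Cn_C\mu_C,\qquad v=1+\sum_{C:\ \Lambda_C\text{ not affine}}n_C.$$

Then, uniformly in the lengths and in $y\in\mathbb R$:

(i) $\mathbb EZ=\bar Z$ and $\operatorname{Var}Z=\sum_Cn_C\Lambda_C''(s)+O(1)$.

(ii) $\mathbb P(|Z-y|\le1)\lesssim v^{-1/2}\exp(-c|y-\bar Z|/\sqrt v)$.

(iii) For some constant $K$, $\mathbb P(|Z-y|\le K)\gtrsim v^{-1/2}$ whenever $v$ is sufficiently large and $|y-\bar Z|\le\sqrt v$.

**Lemma 5.** For every chain and $k\in\{0,1\}$,

$$G_{\Gamma,k}(L)\asymp L^{\kappa_k(\Gamma)}e^{\lambda(\Gamma)L}.$$

*Proof.* Write $\lambda=\lambda(\Gamma)$ and $m=m_0+m_1$. Equation (4), with $s=s^*$, gives

$$e^{-\lambda L}G_{\Gamma,k}(L)\asymp\Sigma(L):=\sum_{\mathbf n}W(\mathbf n)\,\mathbb E\,g^*(Z).$$

Here $\mathbf n=(n_C)_{C\in\Gamma}$ ranges over lengths with sum $L$, and

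$$g^*(z)=e^{s^*z}g_k(z),\qquad W(\mathbf n)=\exp\sum_{C\in\Gamma}n_C\big(\Lambda_C(s^*)-\lambda\big).$$

The weight $W$ does not depend on the active lengths and decays geometrically in the others. Hence

$$\sum_{\mathbf n}W(\mathbf n)\asymp L^{m-1}.\tag{5}$$

If $0<s^*<1$, then $g^*$ decays exponentially in both directions. If $s^*=1$, it decays exponentially for negative $z$ and equals $(1+z)^k$ for positive $z$. If $s^*=0$, it equals 1 for negative $z$ and decays exponentially for positive $z$.

In all lower bounds we give the inactive components length zero, so that $W=1$. The number $\varepsilon>0$ is a sufficiently small constant.

*Case 1: Flat chains.* Here $s^*$ is interior, and every active $\Lambda_C$ has a local maximum there. By convexity it is locally constant. So $m_1=0$, and Eq. (1) requires $\Sigma(L)\asymp L^{m-1}$.

The upper bound follows from Eq. (5), since $g^*$ is bounded. For the lower bound, $Z$ has mean zero and bounded variance by (i). Thus $\mathbb Eg^*(Z)\gtrsim1$ for each of the $\asymp L^{m-1}$ choices of active lengths.

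*Case 2: Cornered chains with $s^*\in\{0,1\}$.* Suppose $s^*=1$. We must show that $\Sigma(L)\asymp L^{m-1+k}$. The upper bound follows from Eq. (5) and $|Z|\le\zeta L$.

Since $\Lambda_\Gamma$ has negative left derivative at 1, some active component has $\mu_C>0$. Give each other active component any length up to $\varepsilon L$, and give the remaining length to $C$. There are $\asymp L^{m-1}$ such choices, and all have $\bar Z\gtrsim L$. By Chebyshev's inequality, $Z\ge\bar Z/2$ with probability at least $1/2$. So $\mathbb Eg^*(Z)\gtrsim L^k$.

If $s^*=0$, some active component has $\mu_C<0$. The same argument with signs reversed gives $\Sigma(L)\asymp L^{m-1}$, as required.

*Case 3: Cornered chains with $0<s^*<1$.* We must show that $\Sigma(L)\asymp L^{m-2}$. There are active components $C_+$ and $C_-$ with drifts $\mu_+>0>\mu_-$. Fix the lengths in all other components, leaving $T$ steps for these two. Take independent stationary walks $(e_t^+)$ and $(e_t^-)$ in them, and set

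$$V_n=\sum_{t=1}^{n}Z(e_t^+)+\sum_{t=n+1}^{T}Z(e_t^-),\qquad 0\le n\le T.$$

By stationarity, $V_n$ has the law of their combined contribution when their lengths are $n$ and $T-n$. We claim that, uniformly in $y$ and $T$,

$$\sum_{n=0}^T\mathbb P(|V_n-y|\le1)\lesssim1.\tag{6}$$

Choose $n_0$ minimizing $|y-\mathbb EV_n|$. Then $|y-\mathbb EV_n|\ge(\mu_+-\mu_-)|n-n_0|/2$. Let $v_n$ be the value of $v$ for $V_n$. By (ii), the $n$th term is at most a constant times

$$v_n^{-1/2}\exp\big(-c|n-n_0|/\sqrt{v_n}\big).$$

Note that $|v_n-v_{n_0}|\le|n-n_0|$. The terms with $|n-n_0|\le v_{n_0}/2$ have $v_n\asymp v_{n_0}$, so their sum is bounded. The other terms have $1\le v_n\le3|n-n_0|$. They are at most $\exp(-c\sqrt{|n-n_0|/3})$, which is summable. This proves Eq. (6).

Since $g^*$ decays exponentially, it follows that $\sum_n\mathbb Eg^*(V_n+z)\lesssim1$ uniformly in $z$. Condition on the contribution $z$ of the other components and sum over their lengths with weight $W$. This gives $\Sigma(L)\lesssim L^{m-2}$.

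For the lower bound, give the other $m-2$ active components any lengths up to $\varepsilon L$. Then $T\ge L/2$, and their contribution satisfies $|z|\le m\zeta\varepsilon L$. By Chebyshev's inequality,

$$V_0+z<0<V_T+z$$

with probability at least $1/2$. Successive values of $V_n$ differ by at most $2\zeta$. On this event, therefore, some $n$ has $|V_n+z|\le2\zeta$. So $\sum_n\mathbb Eg^*(V_n+z)\gtrsim1$ for each of the $\asymp L^{m-2}$ choices.

*Case 4: Tangent chains.* The directional derivative of $\Lambda_\Gamma$ vanishes in some direction pointing into $[0,1]$. Suppose this direction is left, so that $s^*>0$. That derivative is the largest active drift $\mu_C$. Hence all drifting components have $\mu_C<0$, and there is a neutral component.

Some neutral component $C^\circ$ has nonaffine $\Lambda_{C^\circ}$. Otherwise $\Lambda_\Gamma$ would be constant just to the left of $s^*$, and the chain would be flat.

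Put $\nu=m_0-1+(m_1-1)/2$. We must show that $\Sigma(L)\asymp L^{\nu+\beta/2}$.

Let $n_{\rm d}$ and $n_{\rm i}$ be the total lengths in drifting and inactive components. Then $\bar Z\le-cn_{\rm d}+\zeta n_{\rm i}$ and $W\le e^{-cn_{\rm i}}$. Apply (ii), using $1+n_{C^\circ}\le v\le2L$ and $|y-\bar Z|\ge y-\bar Z$. For large $L$ and all real $y$,

$$W(\mathbf n)\,\mathbb P(|Z-y|\le1)\lesssim e^{-c_1y/\sqrt L}\,(1+n_{C^\circ})^{-1/2}\,e^{-c_2n_{\rm d}/\sqrt L-c_2n_{\rm i}}.\tag{7}$$

Here a factor $e^{O(n_{\rm i}/\sqrt L)}$ has been absorbed by the geometric decay of $W$.

Sum the product of the last two factors over $\mathbf n$. The terms with $n_{\rm d}+n_{\rm i}>L/2$ total at most a polynomial times $e^{-c_2\sqrt L/2}$. In the remaining terms, the neutral components share between $L/2$ and $L$ steps. Summing $(1+n_{C^\circ})^{-1/2}$ over their lengths gives $O(L^{m_0-3/2})$, including when $m_0=1$. Each drifting length then contributes a factor $O(\sqrt L)$, and each inactive length a factor $O(1)$. The total is $O(L^\nu)$. Since $\ln g^*$ is Lipschitz,

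$$\Sigma(L)\lesssim L^\nu\sum_{y\in\mathbb Z}g^*(y)\,e^{-c_1y/\sqrt L}.$$

For large $L$, this last sum is bounded if $s^*<1$ and is $O(L^{(1+k)/2})$ if $s^*=1$. This is the upper bound.

For the lower bound, give each drifting component any length up to $\varepsilon\sqrt L$. Give each neutral component other than $C^\circ$ any length up to $\varepsilon L$, and give the rest to $C^\circ$. There are $\asymp L^{\nu+1/2}$ choices. All have $L/2\le v\le2L$ and $|\bar Z|\le\sqrt L/4$. By (iii),

$$\mathbb P(|Z-y|\le K)\gtrsim L^{-1/2}\qquad\text{for }|y|\le\sqrt L/4.$$

If $s^*<1$, take $y=0$. If $s^*=1$, add up $\asymp\sqrt L$ disjoint windows centered in $[\sqrt L/8,\sqrt L/4]$, on which $g^*\gtrsim L^{k/2}$. In both cases $\mathbb Eg^*(Z)\gtrsim L^{(\beta-1)/2}$, which gives the lower bound.

If the vanishing derivative points right, then $s^*<1$ and all drifting components have $\mu_C>0$. Repeat the argument with $Z$ replaced by $-Z$. At $s^*=0$ the function $g^*$ equals 1 on its nondecaying side, which gives $\beta=1$. ∎

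*Proof of Theorem 1.* An acyclic pair graph has no path of length $N^2$, so the first assertion follows from Lemma 2.

Otherwise, Lemmas 3 and 5 give

$$F_k(L)\asymp\sum_\Gamma L^{\kappa_{k(\Gamma)}(\Gamma)}e^{\lambda(\Gamma)L}.$$

Lemma 2 now gives the results for $Q$ and $\mathcal U$. With the monotonicity of $h_\mu(L)$, it also gives

$$F_\chi(L)\lesssim h_\mu(L)-h_\mu\lesssim F_\chi(L-L_0),$$

and both sides have order $L^{\kappa_h}\gamma^L$. All three quantities are nonincreasing and positive for large $L$. They are thus positive for every $L\ge1$, and adjusting the constants covers small $L$. ∎

### E. Consequences

The first consequence turns the inequality between decay constants in Ref. [2] into an equality.

**Proposition 1.** For every finite-state ε-machine, the limits below exist and agree:

$$\lim_{L\to\infty}\mathcal U(L)^{1/L}=\lim_{L\to\infty}\big(h_\mu(L)-h_\mu\big)^{1/L}.$$

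If the pair graph has a cycle, then $-\tfrac12\le\kappa_Q\le\kappa_h\le\kappa_U\le\kappa_Q+1$.

*Proof.* Use Theorem 1. Equation (1) gives $0\le\kappa_1(\Gamma)-\kappa_0(\Gamma)\le1$. The powers in Cases 1–3 are nonnegative. In Case 4, $m_0\ge1$ implies $\nu\ge-1/2$. ∎

From now on, assume the pair graph has a cycle. If $w\in\mathcal L(i)$, then $w$ fails to synchronize exactly when it labels a path from some vertex $(i,j)$. Hence $\Pr(\mathrm{NSYN}_L)\asymp\sum_{|\omega|=L}a(\omega)$. This gives Berlinkov's formula [3]:

$$\alpha^*=\max_C\rho_C(0).\tag{8}$$

**Proposition 2.** Let $\bar\rho=\max_C\rho_C(1/2)$. Then $\bar\rho<1$ and

$$\bar\rho^{\,2}/\alpha^*\le\gamma\le\bar\rho\le\alpha^*.$$

Moreover, $\gamma=\alpha^*$ if and only if some component with $\rho_C(0)=\alpha^*$ satisfies $a(\omega)=b(\omega)$ on all of its cycles.

*Proof.* By Cauchy–Schwarz, the row sums of $B_C(1/2)$ are at most 1. If $\rho_C(1/2)=1$, irreducibility forces all of them to equal 1. Then $p(\cdot|i)=p(\cdot|j)$ on single symbols at every $(i,j)\in C$, and every emitted symbol keeps the pair in $C$. So $i$ and $j$ give the same probability to every word, contrary to Definition 1. Hence $\bar\rho<1$.

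Exchanging the two coordinates turns $C$ into a component with function $\Lambda_C(1-s)$. By Eq. (8) and convexity, $\Lambda_C\le\ln\alpha^*$ on $[0,1]$. Taking $s=1/2$ in Eq. (2) gives $\gamma\le\bar\rho\le\alpha^*$. Also,

$$2\Lambda_C(1/2)\le\Lambda_C(s)+\Lambda_C(1-s)\le\Lambda_C(s)+\ln\alpha^*.$$

Applying this to one-component chains gives the lower bound.

If $\gamma=\alpha^*$, some $\Lambda_C$ attains its maximum $\ln\alpha^*$ at $1/2$ and is therefore constant. Conversely, such a component gives $\gamma=\alpha^*$. It remains to see that $\Lambda_C$ is constant exactly when $Z$ vanishes on cycles. If $Z$ vanishes on cycles, it is bounded on paths, so $\Lambda_C$ is constant. If $\Lambda_C$ is constant, Eq. (B2) with $\mu=0$ shows that $Z$ vanishes on cycles. ∎

So the rate bound of Ref. [1] is attained only when the two competing states explain every cycle of a dominant component equally well. The next result places $\alpha^*$ and $\gamma$ at the two ends of one family.

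**Proposition 3.** For each fixed $0<\tau\le1$,

$$\sum_{|w|=L}\Pr(w)\big(1-\max_i\phi(w)_i\big)^\tau\asymp L^{\kappa(\tau)}\gamma(\tau)^L,\qquad \gamma(\tau)=\max_\Gamma\min_{0\le s\le\tau}\max_{C\in\Gamma}\rho_C(s).$$

The power $\kappa(\tau)$ is defined like $\kappa_Q$, with $[0,\tau]$ in place of $[0,1]$, and the constants may depend on $\tau$. As $\tau\downarrow0$, $\gamma(\tau)\to\alpha^*$.

*Proof.* We have $(1-\max_i\phi_i)^\tau\asymp\sum_{i\ne j}\min(\phi_i,\phi_i^{1-\tau}\phi_j^\tau)$. Indeed, each term is at most $\min(\phi_i,\phi_j)^\tau$, and the two largest entries give the lower bound. The summand is homogeneous and monotone, so the proof of Lemma 2 applies with $b(e)$ replaced by $a(e)^{1-\tau}b(e)^\tau$. This replaces $\Lambda_C(s)$ by $\Lambda_C(\tau s)$. The proofs of Lemmas 3–5 apply to any positive edge weights with $|Z(e)|\le\zeta$. The limit follows from Eq. (8). ∎

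**Proposition 4.** For each $\kappa\in\{-\frac12,0,\frac12,1,\dots\}$, there is an exact ε-machine for which $Q(L)$, $\mathcal U(L)$, and $h_\mu(L)-h_\mu$ all have order $L^\kappa2^{-L}$.

Appendix A gives the construction.

*Remark.* When $\kappa_h$ is not an integer, $\sum_L(h_\mu(L)-h_\mu)z^L$ has order $(1-\gamma z)^{-\kappa_h-1}$ as $z\uparrow1/\gamma$, so it is not rational. For these machines, no finite matrix generates $h_\mu(L)$ through a spectral expansion like that of Ref. [6].

## IV. Characterization of the Rate

There may be exponentially many chains. This section shows that short chains suffice to find $\gamma$, and derives an algorithm.

### A. Rate Characterization Theorem

**Theorem 2.** The rate in Theorem 1 is

$$\gamma=\max_{C\preceq C'}\ \min_{0\le s\le1}\ \max\{\rho_C(s),\rho_{C'}(s)\}.$$

*Proof.* The right side restricts Eq. (2) to chains of size one or two, so it is at most $\gamma$.

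Conversely, take a chain $\Gamma$ and any $t<\lambda(\Gamma)$. The sets $\{s\in[0,1]:\Lambda_C(s)\le t\}$, for $C\in\Gamma$, are closed intervals with empty intersection. By Helly's theorem on the line, one is empty or two are disjoint. So some subchain $\Gamma'$ of size at most two has $\lambda(\Gamma')>t$. Let $t\uparrow\lambda(\Gamma)$. ∎

Appendix A shows that single components do not suffice.

### B. An Algorithm for the Rate

**Algorithm 1.** *Compute $\ln\gamma$ to within $2^{-d}$, given rational transition probabilities.*

1. Build the pair graph and find its components and their order $\preceq$.
2. For each $C\preceq C'$, minimize $\Lambda=\max\{\Lambda_C,\Lambda_{C'}\}$ on $[0,1]$ by $T$ rounds of trisection. In each round, evaluate $\Lambda$ to within $\eta$ at the two trisection points. Discard the outer third next to the larger computed value.
3. Evaluate each $\Lambda$ to within $\eta$ at a point of its final interval, and return the largest value.

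Suppose a round has trisection points $s_1<s_2$ and discards the right third. Then $\Lambda(s_1)\le\Lambda(s_2)+2\eta$. By convexity, $\Lambda\ge\Lambda(s_2)-2\eta$ on the discarded part. The other case is symmetric. Each round therefore raises the remaining minimum by at most $2\eta$.

Since $\Lambda$ is $\zeta$-Lipschitz, the final error is at most $(2T+1)\eta+\zeta(2/3)^T$. It suffices to take $T=O(d+\ln(2+\zeta))$ and $\eta=2^{-d-1}/(2T+1)$.

To evaluate $\Lambda_C(s)$, approximate the entries of $B_C(s)$ by rationals to within factors $e^{\pm\eta/2}$. By monotonicity, the spectral radius changes by at most the same factors. For a nonnegative matrix $A$, a number $t$ exceeds its spectral radius if and only if $tI-A$ has a nonnegative inverse [15]. Since $p_{\min}\le\rho_C(s)\le1$, bisection with exact linear algebra gives the required precision in polynomial time.

There are fewer than $N^4$ pairs of components. The running time is therefore polynomial in $d$ and the length of the input.

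*Remark.* Equation (1) depends on exact equalities between spectral radii. We make no claim that the powers $\kappa$ can be found in polynomial time.

## V. Conclusion

We have found the order of average synchronization and prediction for every finite-state ε-machine. The two share one exponential rate, which is governed by at most two components of the pair graph. Their power-law corrections are multiples of $1/2$ and differ by at most one.

Our constants depend on the machine, and we have not described the bounded oscillation of $\mathcal U(L)/(L^{\kappa_U}\gamma^L)$. Nonunifilar models also lie outside the method, since there a word's probability from a given state is a sum over many paths.

## Appendix A

We apply Theorem 1 to the examples of Sec. II C and then prove Proposition 4.

**Even Process.** The only component is $\{(1,2),(2,1)\}$, with $\rho_C(s)=\sqrt{1-p}$. The chain is flat, so $\gamma=\alpha^*=\sqrt{1-p}$ and all three powers are zero.

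Only the word $1^L$ contributes to $\mathcal U(L)$. Direct calculation shows that $\mathcal U(L)/\gamma^L$ equals $H[\pi]$ for even $L$ and $2\sqrt{\pi_1\pi_2}\ln2$ for odd $L$. These differ at $p=1/2$. So the ratios in Theorem 1 need not converge.

**ABC Process.** Again there is one component, and $\rho_C(s)^2=t(s)\,t(1-s)$, where

$$t(s)=p^{1-s}q^s+(1-p)^{1-s}(1-q)^s.$$

The chain is tangent at $s^*=1/2$. All three quantities have order

$$L^{-1/2}\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big)^L.$$

Now add a symbol that sends either state to state 1 with probability $\eta$, and scale the other probabilities by $1-\eta$. The machine becomes exact, with $\alpha^*=1-\eta$, and $\gamma$ is multiplied by $1-\eta$. Thus an exact machine can have $\alpha^*$ arbitrarily close to 1 and $\gamma$ arbitrarily close to 0.

**Waiting Process.** The component $\{(1,2)\}$ has $\rho_C(s)=p^{1-s}q^s$ and is cornered at $s^*=1$. Its mirror image $\{(2,1)\}$ is cornered at $s^*=0$, and $\chi=0$. Therefore

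$$Q(L)\asymp h_\mu(L)-h_\mu\asymp q^L,\qquad \mathcal U(L)\asymp Lq^L,\qquad \alpha^*=p.$$

The gap of one power in Proposition 1 is attained.

**Ladder machines.** Take states $r^+$ and $r^-$ for $r=1,\dots,R$. Specify rung $r$ by positive vectors $a_r$ and $b_r$ of equal length, each with sum less than 1. Each coordinate is a symbol used only on that rung. It labels a self-loop at $r^+$ and at $r^-$, with probabilities given by $a_r$ and $b_r$.

For $r<R$, a further symbol sends $r^\pm$ to $(r+1)^\pm$ and uses half of each state's remaining probability. Each state spreads the rest of its probability over symbols that no other state emits, one leading to each state.

These private symbols make the machine strongly connected and exact, and they distinguish its states. The components are the singletons $C_r=\{(r^+,r^-)\}$ and their mirror images. They form two separate chains, and

$$\rho_{C_r}(s)=\sum_xa_r(x)^{1-s}b_r(x)^s.$$

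*Two components are needed in Theorem 2.* Take $R=2$, with $a_1=\frac12$, $b_1=\frac18$, $a_2=\frac14$, and $b_2=\frac12$. The spectral radii are $2^{-1-2s}$ and $2^{-2+s}$. They cross at $s=1/3$, so $\gamma=2^{-5/3}$. Single components give only $2^{-2}$, while $\bar\rho=2^{-3/2}$ and $\alpha^*=2^{-1}$. On the dominant words, the observer gathers evidence on the first rung and loses it on the second.

*Proof of Proposition 4.* Take $a_1=(\frac12,\frac18)$ and $b_1=(\frac18,\frac12)$. For $r\ge2$, take $a_r=\frac23$ and $b_r=\frac38$. Then

$$\rho_{C_1}(s)=\tfrac12\cosh\big((s-\tfrac12)\ln4\big),\qquad \rho_{C_r}(s)=\tfrac23\big(\tfrac9{16}\big)^s\quad(r\ge2).$$

Chains omitting the first rung have rate $3/8$. Chains containing it are tangent at $s^*=1/2$, with rate $1/2$ and $m_0=1$. The full chain has the largest value of $m_1$, namely $R-1$. The mirror chains give the same values. By Eq. (1), all three powers equal $(R-2)/2$. Choose $R=2\kappa+2$. ∎

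## Appendix B

We prove Lemma 4. We use the Perron–Frobenius theorem [15], and the fact that a simple eigenvalue of an analytic matrix family and its spectral projection are locally analytic [16]. At first we fix one component and omit its subscript.

**The walk.** For real $s$, let $\ell$ and $r$ be positive left and right Perron vectors of $B(s)$, with $\ell r=1$. Give an edge $e:u\to u'$ the transition probability

$$\frac{a(e)e^{-sZ(e)}\,r_{u'}}{\rho(s)\,r_u}.$$

The stationary distribution is $(\ell_ur_u)_u$. A length-$n$ path from $u$ to $u'$ has probability $\ell_ur_{u'}\rho(s)^{-n}a(\omega)e^{-sZ(\omega)}$. This proves Eq. (4).

**Moments.** Let $d$ be the period of the component. The eigenvalues of $B(s)$ of largest modulus are the simple eigenvalues $e^{2\pi ij/d}\rho(s)$. In particular, $\Lambda$ extends analytically to a complex neighborhood of $s$.

For every complex $z$, the cyclic block form of $B(z)$ makes it similar to $e^{2\pi i/d}B(z)$. So, for $z$ near $s$, the matrix $e^{-\Lambda(z)}B(z)$ has the $d$th roots of unity as simple eigenvalues. The rest of its spectrum lies in a fixed disk of radius less than 1. Its powers are therefore bounded uniformly for $z$ near $s$.

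Let $Z_n$ be the sum over $n$ steps of the walk. For small complex $t$,

$$\mathbb Ee^{tZ_n}=\rho(s)^{-n}\,\ell B(s-t)^nr=A_n(t)\,e^{n(\Lambda(s-t)-\Lambda(s))}.\tag{B1}$$

The functions $A_n$ are analytic and uniformly bounded on a fixed disk, and $A_n(0)=1$. By Cauchy's estimates, their first two derivatives are uniformly bounded near zero.

Differentiating the logarithm of Eq. (B1) gives $\mathbb EZ_n=n\mu+O(1)$ and $\operatorname{Var}Z_n=n\Lambda''(s)+O(1)$. Stationarity makes the mean exactly $n\mu$. It follows that $|\Lambda'|\le\zeta$ and $\Lambda''\ge0$. Independence gives (i).

**The affine case.** Let $P$ be the walk's transition matrix on vertices. By irreducibility, the equation

$$\big((I-P)\psi\big)(u)=\mathbb E[Z(e)\mid e\text{ starts at }u]-\mu$$

has a solution $\psi$. For $e:u\to u'$, put $Y(e)=Z(e)-\mu+\psi(u')-\psi(u)$. Along the walk these are stationary martingale differences, and their sum is $Z_n-n\mu+O(1)$. Hence $\Lambda''(s)=\mathbb EY^2$.

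If $\Lambda''(s)=0$, then $Y$ vanishes on every edge. Every path from $u$ to $u'$ then satisfies

$$Z(\omega)=\mu|\omega|+\psi(u)-\psi(u'),\tag{B2}$$

and so $\Lambda$ is affine. This proves the first paragraph of the lemma.

**Upper local bound.** Return to several components and put $\sigma^2=\sum_Cn_C\Lambda_C''(s)$, so that $\sigma^2\asymp v-1$. Multiply the identities (B1) and expand. Affine components contribute no remainder, so

$$M(t):=\mathbb Ee^{t(Z-\bar Z)}=\big(1+O(|t|)\big)\exp\big(\tfrac12\sigma^2t^2+O(v|t|^3)\big).\tag{B3}$$

Fix a sufficiently small $\eta\in(0,1]$. For real $\xi$ and $t$ with $|\xi|\le\eta/\sqrt v$ and $|t|\le\eta$, this gives

$$|M(\xi+it)|\lesssim e^{-cvt^2}.\tag{B4}$$

Consider the Fejér kernel

$$J(z)=\int_{-\eta}^{\eta}\Big(1-\frac{|t|}\eta\Big)e^{itz}\,dt=\eta\left(\frac{\sin(\eta z/2)}{\eta z/2}\right)^2.$$

It satisfies $0\le J(z)\lesssim(1+z^2)^{-1}$ and is bounded below by a positive constant on $[-1,1]$. By Eq. (B4),

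$$\mathbb E\big[e^{\xi(Z-\bar Z)}J(Z-y)\big]\le\int_{-\eta}^\eta|M(\xi+it)|\,dt\lesssim v^{-1/2}.$$

The left side is at least a constant times $e^{\xi(y-\bar Z)}\,\mathbb P(|Z-y|\le1)$. Taking $\xi=\pm\eta/\sqrt v$, with the sign of $y-\bar Z$, proves (ii).

**Lower local bound.** A change of variables gives

$$\sqrt v\,\mathbb EJ(Z-y)=\int_{-\eta\sqrt v}^{\eta\sqrt v}\Big(1-\frac{|t|}{\eta\sqrt v}\Big)e^{it(\bar Z-y)/\sqrt v}\,M\Big(\frac{it}{\sqrt v}\Big)\,dt.$$

For large $v$, the ratio $\sigma^2/v$ lies between two positive constants. By Eq. (B3), $M(it/\sqrt v)-e^{-\sigma^2t^2/(2v)}$ tends to zero for each $t$, uniformly in the lengths. Equation (B4) supplies an integrable bound. Thus, as $v\to\infty$,

$$\sqrt v\,\mathbb EJ(Z-y)=\frac{\sqrt{2\pi v}}{\sigma}\,e^{-(y-\bar Z)^2/(2\sigma^2)}+o(1),$$

uniformly in $y$ and the lengths. For large $v$ and $|y-\bar Z|\le\sqrt v$, the right side is at least a constant $c_1>0$.

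By (ii) and the decay of $J$, the event $|Z-y|>K$ contributes $O(1/K)$ to the left side. Choose $K$ so that this is at most $c_1/2$. Since $J\le\eta$, we obtain $\mathbb P(|Z-y|\le K)\ge c_1/(2\eta\sqrt v)$, which is (iii). ∎
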